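\documentclass[12pt,a4paper]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\newtheorem{result}{Result}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\re}{\mathrm{Re}\,}

\title{\textbf{Cornering the Elusive Gluon}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In composite Higgs models the heavy gluon can decay to pairs of top partners. It then becomes broad, and the mass bound from $t\bar t$ resonance searches at the LHC14 weakens by up to 2 TeV. Later studies recover sensitivity for one partner spectrum at a time. We show that the loss can be removed for all spectra at once. With the loops of composite states resummed and the interference with QCD included, we derive an exact formula for the change in an inclusive weighted event count when decay channels open, at fixed spacelike mass and coupling. The count never decreases if, and only if, a simple function of the weight and the parton luminosity is convex. A bound set with such a weight on the model without partners therefore holds unchanged for any number of partners, any partner masses and any width. We also find the exact worst-case yield of an arbitrary weight, and show that opening channels cannot reduce the cross section in excess of QCD. Finally, we give one explicit 95\% C.L.\ test valid for all these models. At parton level, for representative values of the luminosity slope and the background, its expected mass reach is within 9\% of that of a background-free search for a narrow resonance.
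\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

If the Higgs boson is composite, the strong sector that produces it should also contain coloured fermions, the top partners, and a colour-octet vector, the heavy gluon $G$. Naturalness favours light partners, while precision data favour heavy vectors. The decay of $G$ to two partners is thus likely to be open.

Chala, Juknevich, Perez and Santiago~\cite{Chala} showed that this decay undermines the standard search. In their benchmark the width grows from $0.1M_G$ to $0.65M_G$, and the top pair no longer reconstructs the resonance. The expected bound on $M_G$ at the LHC14 drops by up to 1.5 TeV after reconstruction, and by up to 2 TeV at parton level. They recovered part of the loss by including the extra jets in the reconstructed mass, for a gluon whose couplings had been rescaled to keep it narrow. Later work has addressed the broad case through top partner searches~\cite{Azatov,Araque,Dasgupta,Vignaroli}. Each of those bounds refers to a chosen spectrum. Indeed, Ref.~\cite{Azatov} observes that the rate depends on the self-energy at all energies, and concludes that fully model-independent constraints cannot be obtained.

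In this paper we obtain bounds that do not depend on the spectrum. They rest on three facts.
\begin{itemize}
\item The channels that broaden the gluon also produce events. Their total rate is the imaginary part of one analytic function.
\item The mass and coupling of the gluon fix two moments of this rate. A new channel spreads the distribution and leaves both moments unchanged.
\item A convex weight gains more from the part of the distribution that moves down in mass than it loses from the part that moves up.
\end{itemize}
Our main result identifies all inclusive counts whose yield cannot be reduced by opening channels. For these counts the 2 TeV loss of Ref.~\cite{Chala} is replaced by no loss at all, whatever the width. We then show that a search of this kind can also be sensitive, by bounding its reach from below in terms of the reach of an ideal narrow-resonance search. All results are analytic. We perform no simulation and do not claim a new observed limit.

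The tools are classical. The resummed form factor is that of vector meson dominance~\cite{GS}, and its positivity is the usual K\"all\'en--Lehmann property. The fact that a finite width biases spectral integrals in a definite direction is familiar from QCD sum rules~\cite{Deakin}. Our statistical test is an instance of the method of e-values~\cite{RamdasWang}. Using the invariant mass of the whole $t\bar t+X$ system was proposed in Ref.~\cite{Chala}. To our knowledge, the comparison formula, the convexity criterion and the bound on the reach are new.

Section~\ref{sec:model} defines the class of models, and Section~\ref{sec:signatures} gives their event rates. Section~\ref{sec:bounds} reviews the existing bounds. Section~\ref{sec:method} contains the comparison formula and the statistical procedure. The results are in Section~\ref{sec:results} and our conclusions in Section~\ref{sec:conclusions}. The Appendix derives the cross section and treats the on-shell mass.

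\section{The model}\label{sec:model}

We use the two-site description of the heavy gluon~\cite{Contino} adopted in Ref.~\cite{Chala}. Composite states, including $t_R$, couple to $G$ with strength $g_*$, and elementary quarks couple with strength $g_q$:
\begin{equation}
g_*=\sqrt{g_c^2-g_s^2},\qquad g_q=-g_s^2/g_* .
\end{equation}
We work at leading order in $\alpha_s$ and to all orders in the loops of composite states inserted in the vector propagator. This is the leading approximation for a large number of composite flavours. We neglect the top mass and the mixing of the left-handed doublet with the partners. The decays omitted in this way, to elementary quarks and to one heavy and one light quark, make up about 10\% of the width in the noTP and lightTP benchmarks of Ref.~\cite{Chala}. Below, ``exact'' always refers to this framework.

Let $x=\hat s/M_G^2$. The composite spectrum enters through the running width-to-mass ratio $\gamma(x)$. For $t_R$ and any set of Dirac colour triplets $\Psi$,
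\begin{equation}\label{eq:gamma}
\gamma(x)=\gamma_t\Big[1+\sum_\Psi v_\Psi(3-v_\Psi^2)\Big],\qquad
\gamma_t=\frac{g_*^2}{48\pi},\qquad
v_\Psi=\sqrt{1-\frac{4M_\Psi^2}{xM_G^2}},
\end{equation}
where the sum runs over open channels. Following Ref.~\cite{Chala}, noTP denotes the model without partner channels, and lightTP the model with four partners at 1 TeV. The benchmark couplings $g_c=4$ and $g_q=-0.377$ give $\gamma_t=0.0966$.

We will not need the form~\eqref{eq:gamma}. By a \emph{model} we mean any kinetic function
\begin{equation}\label{eq:A}
A(z)=Z+\frac1\pi\int_0^{\Lambda^2}\frac{\gamma(u)\,du}{u-z},\qquad \gamma\ge0,\quad Z>0 .
\end{equation}
Here $\Lambda>1$ is a cutoff in units of $M_G$. The function $\gamma$ is integrable and may contain delta functions at $u>0$. At tree level $A=1$, and the condition $Z>0$ excludes a Landau ghost. The class contains arbitrarily many fermions, coloured scalars and continua.

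One renormalization condition is needed to give meaning to $M_G$ and $g_c$. We impose it at a spacelike point $z=-q$ with $q>0$, away from all thresholds. Two models are compared at the same mass and coupling when they also have the same $A(-q)$. For numerical statements we take
\begin{equation}\label{eq:scheme}
q=\tfrac14,\qquad A(-\tfrac14)=1+\delta,\qquad \delta=\frac{\gamma_t}{\pi}\ln4=0.0426 .
\end{equation}
With this choice $M_G$ is the usual on-shell mass in the noTP model, up to terms of order $\gamma_t/\Lambda^2$. Section~\ref{sec:onshell} discusses the on-shell mass in the presence of partners.

Four partners of any mass fit in this class with $\Lambda=3$. They give $\gamma\le9\gamma_t$, so that $Z\ge1+\delta-(9\gamma_t/\pi)\ln37>0$.

\section{LHC signatures}\label{sec:signatures}

Let $L(\hat s)$ be the $q\bar q$ luminosity per unit $\hat s$, and let $\ell(x)=L(xM_G^2)/L(M_G^2)$. The Appendix shows that the cross section for $q\bar q$ annihilation into all composite states is
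\begin{equation}\label{eq:xsec}
d\sigma=\sigma_0\,\frac{\ell(x)}{x}\,d\nu(x),\qquad
d\nu(x)=\frac{\gamma(x)}{\pi}\,|F(x+i0)|^2dx,\qquad
F(z)=\frac{1}{1-zA(z)} .
\end{equation}
Here $\sigma_0=(4\pi/9)g_q^2L(M_G^2)$ is the narrow-width cross section. Equation~\eqref{eq:xsec} includes gluon exchange, $G$ exchange and their interference. Setting $F=1$ gives pure QCD.

This formula shows why the $t\bar t$ peak fades. Since $|1-xA|\ge x\gamma$, the rate in the top channel obeys $\gamma_t|F|^2\le\gamma_t/(x\gamma)^2$. Raising $\gamma$ from $0.1$ to $0.65$ lowers this bound by a factor of about 40.

The partners decay to a top quark and a boson, so all composite channels lead to $t\bar t+X$. Consider a search that selects these events with efficiency $\epsilon$ and gives each a weight $\psi(x)\in[0,1]$. For an integrated luminosity $\mathcal L$, its yield from Eq.~\eqref{eq:xsec} is
\begin{equation}\label{eq:yield}
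N[w]=N_0\int w\,d\nu,\qquad w(x)=\frac{\psi(x)\ell(x)}{x},\qquad N_0=\epsilon\mathcal L\sigma_0 .
\end{equation}
Thus $N_0$ is the number of events that a narrow gluon would give. We call $w$ a \emph{weight function} if it is continuous and non-negative on $[0,\infty)$ and vanishes at large $x$. We associate with it
\begin{equation}\label{eq:h}
h(x)=(x+q)\,w(x).
\end{equation}

In a real detector, $\epsilon\psi(x)$ is the mean weight given to an event whose true mass variable is $x$. If it depends on the channel, we take its smallest value, and Eq.~\eqref{eq:yield} becomes a lower bound. Gluon fusion into partner pairs and single production of partners only add events.

\section{Current bounds}\label{sec:bounds}

CMS excludes a Kaluza--Klein gluon between 0.5 and 5.5 TeV, assuming a $t\bar t$ branching ratio of about 94\%~\cite{CMS}. Top partners are excluded up to about 1.5 TeV. The recent survey of Ref.~\cite{Vignaroli} finds that the standard resonance searches still lose much of their sensitivity when the partner channels are open.

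Azatov, Chowdhury, Ghosh and Ray~\cite{Azatov} recast same-sign dilepton searches for one fourplet of partners, with an energy-dependent width and without interference. They project a reach of up to about 6 TeV at the high-luminosity LHC, depending on the partner mass. Araque, Castro and Santiago~\cite{Araque} showed that limits on vector-like quarks can be reinterpreted by rescaling the cross section, using widths capped at 20\%. Dasgupta, Rai and Ray~\cite{Dasgupta} included both the energy-dependent width and the interference.

Broad vectors have also been studied in Standard Model (SM) final states~\cite{Chivukula,Liu,Jung,Escribano}. The closest of these works to ours is Ref.~\cite{Escribano}. It uses the full propagator of a Kaluza--Klein gluon and finds numerically, in the cases considered, a $t\bar t$ cross section that grows with the width. All these analyses evaluate a specified line shape.

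\section{Method}\label{sec:method}

\subsection{Spectral representation}

Define
\begin{equation}
P(z)=A(z)F(z)=\frac{1}{1/A(z)-z}.
\end{equation}
On the real axis $\im P=\gamma|F|^2$. For $\im z>0$, Eq.~\eqref{eq:A} gives $A\ne0$ and $\im A\ge0$. Hence $\im(1/A-z)<0$, and $P$ is analytic with positive imaginary part. For real $z<0$ we have $A>0$, so $P$ is real and analytic there. Finally, $A\to Z>0$ at infinity, so $P$ is analytic at large $|z|$, with $P=-1/z+O(1/z^2)$.

By the Herglotz representation theorem~\cite{Donoghue}, a function with these properties is the Stieltjes transform of a probability measure with compact support in $[0,\infty)$. Using $F=1+zP$, we obtain
\begin{equation}\label{eq:spectral}
P(z)=\int\frac{d\nu(x)}{x-z},\qquad F(z)=\int\frac{x\,d\nu(x)}{x-z}.
\end{equation}
The density of $\nu$ is the one in Eq.~\eqref{eq:xsec}. Any delta functions in $\nu$ describe resonances in the zero-width limit, and we include them in the rate. For example, $A=1$ gives $d\nu=\delta(x-1)dx$ and $\sigma=\sigma_0$.

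The normalization of $\nu$ and the value of $P(-q)$ give two sum rules,
\begin{equation}\label{eq:sumrules}
\int d\nu=1,\qquad \int\frac{d\nu(x)}{x+q}=\frac1{x_0+q},\qquad x_0\equiv\frac1{A(-q)} .
\end{equation}
Neither depends on the decay channels.

\subsection{Comparing two models}

We use the divided differences
\[
f[x,x']=\frac{f(x)-f(x')}{x-x'},\qquad f[x,x',u]=\frac{f[x,x']-f[x',u]}{x-u},
\]
extended by continuity to equal arguments. The first is non-positive if $f$ is non-increasing. The second is non-negative if $f$ is convex.

Take two models $A_1$ and $A_2$, and put $\Delta\gamma=\gamma_2-\gamma_1$ and $c=A_2(-q)-A_1(-q)$. For every twice continuously differentiable $w$, we claim that
\begin{equation}\label{eq:master}
\int w\,d\nu_2-\int w\,d\nu_1
=\iint d\nu_1(x)\,d\nu_2(x')\;xx'
\left\{\int\frac{\Delta\gamma(u)\,du}{\pi(u+q)}\,h[x,x',u]-c\,w[x,x']\right\}.
\end{equation}
There is no expansion in either width.

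To prove this, note that $P=A/(1-zA)$ and Eq.~\eqref{eq:A} imply
\begin{equation}\label{eq:diff}
P_2-P_1=F_1F_2\,(A_2-A_1),\qquad
A_2-A_1=c+\int\frac{\Delta\gamma(u)\,du}{\pi(u+q)}\,\frac{z+q}{u-z}.
\end{equation}
Let $[0,X]$ contain the supports of $\nu_{1,2}$ and $\gamma_{1,2}$. First take $w(x)=1/(x-z)$ with $|z|>X$. Then $h=1+(z+q)/(x-z)$, and
\[
w[x,x']=-\frac1{(x-z)(x'-z)},\qquad h[x,x',u]=\frac{z+q}{(x-z)(x'-z)(u-z)} .
\]
By Eq.~\eqref{eq:spectral}, the left side of Eq.~\eqref{eq:master} is $P_2-P_1$ and the right side is $F_1F_2(A_2-A_1)$. They agree by Eq.~\eqref{eq:diff}. Expanding in $1/z$ proves Eq.~\eqref{eq:master} for all polynomials. Both sides are continuous in the norm of $C^2[0,X]$, in which polynomials are dense. This proves the claim.

\subsection{Statistical procedure}\label{sec:stat}

We need a test that is valid for a whole class of line shapes. The selected events $x_i$ form a Poisson process. Let $b(x)$ be its density in the SM, including all backgrounds. It contains the QCD process $q\bar q\to t_R\bar t_R$, with density
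\begin{equation}
b_t(x)=N_0\,\frac{\gamma_t}{\pi}\,\frac{\ell(x)}{x}.
\end{equation}
In a model with a heavy gluon, $b_t\,dx$ is replaced by $N_0(\ell/x)\,d\nu$, and other mechanisms of partner production may add further events.

Fix a weight with $\sup\psi<1$ and $\int\psi b\,dx<\infty$. Suppose that every model in the class has an excess of at least $N_{\min}$:
\begin{equation}\label{eq:Nmin}
N[w]-\int\psi\,b_t\,dx\ \ge\ N_{\min}.
\end{equation}
Define the statistic
\begin{equation}\label{eq:T}
T=N_{\min}+\int\psi\,b\,dx+\sum_i\ln\big[1-\psi(x_i)\big].
\end{equation}
For a Poisson process with mean measure $\mu$, one has $\langle\prod_i(1-\psi(x_i))\rangle=\exp(-\int\psi\,d\mu)$. Equation~\eqref{eq:Nmin} therefore gives $\langle e^T\rangle\le1$ in every model of the class. By Markov's inequality, $T\ge\ln20$ has probability at most 5\% in each of them. Observing $T\ge\ln20$ thus excludes the whole class at 95\% C.L. No large-sample approximation is involved.

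If the SM is true, the mean of the statistic is
\begin{equation}\label{eq:meanT}
\langle T\rangle_{\rm SM}=N_{\min}-\int b\,\varphi(\psi)\,dx,\qquad \varphi(\psi)=-\ln(1-\psi)-\psi .
\end{equation}
We define the expected limit by $\langle T\rangle_{\rm SM}=\ln20$. For a narrow resonance with no background and $\psi\to1$, this is the familiar condition $N_0=\ln20\simeq3$.

\subsection{Comparison with the on-shell benchmark}\label{sec:onshell}

Simulations of the heavy gluon normally use the on-shell mass, which corresponds to $\re A(1)=1$. Suppose that this condition is imposed instead of Eq.~\eqref{eq:scheme}, and that $\gamma$ has the form~\eqref{eq:gamma} with every $M_\Psi\le M_G/4$. We show in the Appendix that
\begin{equation}\label{eq:onshell}
A(-\tfrac14)\ \ge\ A_{\rm noTP}(-\tfrac14)\ \ge\ 1+\delta .
\end{equation}
Results~\ref{res:mono} and~\ref{res:reach} below need only these inequalities. They therefore also hold at fixed on-shell mass and coupling for any number of such partners. This covers the lightTP benchmark for $M_G\ge4$ TeV.

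For heavier partners the threshold can pull the on-shell mass below the $M_G$ of Eq.~\eqref{eq:scheme}, and the shift is large when $2M_\Psi$ is close to the resonance. In that region our bounds refer to the mass defined by Eq.~\eqref{eq:scheme}.

\section{Results}\label{sec:results}

\subsection{Weighted distributions}

We first find the smallest yield that an arbitrary search can have.

\begin{result}\label{res:floor}
Let $w$ be a weight function, and let $\hat h$ be the largest convex function on $[0,\infty)$ that lies below $h$. Over all models with $A(-q)=1/x_0$,
\begin{equation}\label{eq:floor}
\inf N[w]=N_0\,\frac{\hat h(x_0)}{x_0+q}.
\end{equation}
In particular, $N[w]\ge N_0\,w(x_0)$ if $h$ is convex.
\end{result}

\begin{proof}
By Eq.~\eqref{eq:sumrules}, $dp=(x_0+q)\,d\nu/(x+q)$ is a probability measure with mean $x_0$. Jensen's inequality gives
\begin{equation}\label{eq:jensen}
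(x_0+q)\int w\,d\nu=\int h\,dp\ \ge\ \int\hat h\,dp\ \ge\ \hat h(x_0).
\end{equation}

Conversely, $\hat h(x_0)$ is the infimum of $\int h\,dp$ over probability measures with mean $x_0$ supported on at most two points~\cite[Cor.~17.1.5]{Rockafellar}. By continuity the points can be taken positive. It remains to show that each such $p$ comes from a model.

A single point is realized by the constant $A=1/x_0$. For two points $x_\pm$, the measure $d\nu=(x+q)\,dp/(x_0+q)$ has masses $a_\pm$ with $a_++a_-=1$. Put $m=a_+x_++a_-x_-$. Defining $P$ and $F$ by Eq.~\eqref{eq:spectral}, we find
\begin{equation}\label{eq:twopoint}
A(z)=\frac{P(z)}{F(z)}=\frac1m+\frac{a_+a_-(x_+-x_-)^2}{m^2}\,\frac1{x_+x_-/m-z}.
\end{equation}
This has the form~\eqref{eq:A}. Since $P(-q)=1/(x_0+q)$, it also has $A(-q)=1/x_0$.
\end{proof}

A count restricted to a mass window around $x_0$ has $\hat h(x_0)=0$, so it has no guaranteed yield. This is a statement about a single count: the extreme models~\eqref{eq:twopoint} have a second peak that a different window might find.

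Result~\ref{res:floor} also singles out the best weights. If $\hat h(x_0)>0$, take a supporting line of $\hat h$ at $x_0$ and keep its positive part. This ramp lies below $h$ and has the same guaranteed yield, with no more background. Within the class~\eqref{eq:A} it is therefore enough to consider ramps.

Jensen's inequality compares a model only with a resonance of zero width. Our main result compares any two models, both of which may be broad.

\begin{result}\label{res:mono}
For a weight function $w$, the following statements are equivalent.
\begin{enumerate}
\item[(a)] The function $h=(x+q)w$ is convex.
\item[(b)] $N_2[w]\ge N_1[w]$ for all pairs of models with $\gamma_2\ge\gamma_1$ and $A_2(-q)\ge A_1(-q)$.
\end{enumerate}
\end{result}

\begin{proof}
Assume (a). A convex function that vanishes at large $x$ is non-increasing, and hence so is $w=h/(x+q)$. If $h$ is smooth, then $h[x,x',u]\ge0$ and $w[x,x']\le0$. The variables $x$ and $x'$ are non-negative, as are $\Delta\gamma$ and $c$. The right side of Eq.~\eqref{eq:master} is therefore non-negative. A general $h$ is the uniform limit of smooth averages of its translates $h(x+\eta)$ with $\eta\downarrow0$. These averages are convex and vanish at large $x$, so the inequality passes to the limit.

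Assume (b). Take $A_1=1/x_0$, which has $\gamma_1=0$, and take $A_2$ from Eq.~\eqref{eq:twopoint}. The equality in Eq.~\eqref{eq:jensen} then gives $\int h\,dp\ge h(x_0)$ for every two-point measure on $(0,\infty)$ with mean $x_0$. This holds for all $x_0>0$, so $h$ is convex.
\end{proof}

Now choose a convex $h$, and let $N_{\min}$ in Eq.~\eqref{eq:T} be the excess predicted by the noTP model. By Result~\ref{res:mono}, Eq.~\eqref{eq:Nmin} holds in every model obtained by adding channels at the same $M_G$ and $g_c$. \emph{Every mass that this test excludes for the noTP model is excluded, at the same confidence level, for all partner spectra and all widths.} No signal template is needed for the partners, only a lower bound on their acceptance.

The same result orders the models with partners. Since $v(3-v^2)$ increases on $[0,1]$, lowering a partner mass raises $\gamma$ and cannot reduce the yield.

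\subsection{Recovering the signal}

Some of the events gained in Result~\ref{res:mono} are partner pairs that QCD would produce without any heavy gluon. One may therefore ask whether the contribution of the gluon itself falls as it broadens. A reduced production cross section is one of the two causes of the weaker bounds given in Ref.~\cite{Chala}. When the interference and the full self-energy are kept, the total excess over QCD,
\begin{equation}
\Delta\sigma=\sigma_0\int\frac{\ell(x)}{x}\Big(d\nu-\frac{\gamma\,dx}{\pi}\Big),
\end{equation}
cannot fall.

For this statement we let $\gamma$ vanish below some threshold, as it does for massive final states, and we normalize at $q=0$. Since $F=1+xA(0)+\dots$, fixing $A(0)$ fixes the low-energy four-fermion interaction.

\begin{result}\label{res:excess}
Suppose that $\Phi(x)=x\ell(x)$ is convex for $x>0$. If $\gamma_2\ge\gamma_1$, both vanish near $x=0$, and $A_2(0)\ge A_1(0)$, then $\Delta\sigma_2\ge\Delta\sigma_1$. In particular, $A(0)\ge1$ implies $\Delta\sigma\ge\sigma_0$.
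\end{result}

\begin{proof}
Each $P_i$ is now analytic at the origin, so all the measures are supported in a compact interval of $(0,\infty)$. Put $c=A_2(0)-A_1(0)$. For $w$ twice continuously differentiable on that interval and $\Phi=x^2w$, we claim that
\begin{align}
\int w\Big(d\nu_2-d\nu_1-\frac{\Delta\gamma\,dx}{\pi}\Big)
=\iint d\nu_1(x)\,d\nu_2(x')\bigg\{&\int\frac{\Delta\gamma(u)\,du}{\pi u}\Big(x'\,\Phi[x,x',u]-\Phi[x',u]\Big)\nonumber\\
&-c\,xx'\,w[x,x']\bigg\}.\label{eq:master2}
\end{align}
As for Eq.~\eqref{eq:master}, it is enough to check $w=1/(x-z)$, for which $\Phi=x+z+z^2/(x-z)$. The left side is then $(A_2-A_1)(F_1F_2-1)+Z_2-Z_1$. On the right side,
\[
\iint d\nu_1\,d\nu_2\,\Big(x'\,\Phi[x,x',u]-\Phi[x',u]\Big)
=\frac{z^2(P_1F_2+P_2)}{u-z}-1=\frac{z\,(F_1F_2-1)}{u-z}-1,
\]
and the last term gives $cF_1F_2$. The two sides agree by Eq.~\eqref{eq:diff} with $q=0$, together with $Z_2-Z_1=c-\int\Delta\gamma\,du/(\pi u)$.

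Now take $w=\ell/x$. The function $\Phi$ is convex and vanishes above the collider energy, so both $\Phi$ and $w$ are non-increasing. After smoothing as before, every term on the right of Eq.~\eqref{eq:master2} is non-negative. The last statement is the case $A_1=1$.
\end{proof}

The hypothesis on the luminosity is mild. Let $\tau=\hat s/s$, with $\sqrt s$ the collider energy. At a fixed factorization scale, $\hat sL$ is a sum of terms $\int d\xi\,f_q(\xi)\,\bar Q(\tau/\xi)$, where $\bar Q(\xi)=\xi f_{\bar q}(\xi)$ is extended by zero beyond $\xi=1$. It is therefore convex whenever the antiquark momentum densities are. This includes all positive sums of terms $\xi^{-a}(1-\xi)^{d}$ with $a\ge0$ and $d\ge1$.

\subsection{Expected limits on the heavy gluon mass}

It remains to show that a convex weight can give a strong limit. We work at parton level, with $x$ measured exactly, and describe the luminosity and the background by two positive numbers $n$ and $\kappa$. Put $k=n+1/5$. For $0<x\le1+1/k$ we assume
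\begin{equation}\label{eq:assume}
R(x)\equiv\ell(x)\,e^{-n(1-x)}\ge1,\qquad b(x)\le\kappa\,R(x)\,b_t(x).
\end{equation}

The first condition holds with $n=-\ell'(1)$ if $\ln L$ is convex in $\hat s$ over this range. As an illustration, $L\propto\tau^{-a}(1-\sqrt\tau)^{d}$ with $a,d\ge0$ has this property for $\tau\le1/4$. With $a=1$ and $d=11$, it gives $n$ between about 4 and 5.5 for $M_G$ between 5 and 6.3 TeV at the LHC14.

The second condition holds if the whole background is at most $\kappa$ times the QCD rate for $q\bar q\to t_R\bar t_R$. The factor $R$ allows this ratio to be larger at low mass, where gluon fusion dominates. Annihilation into both top chiralities gives $\kappa=2$, so $\kappa=10$ leaves room for other backgrounds four times as large as that.

We choose the ramp
\begin{equation}\label{eq:ramp}
w=\theta\,w_*,\qquad w_*(x)=\frac{5\,[1+k(1-x)]_+}{4x+1},\qquad \psi(x)=\theta\,\frac{x\,w_*(x)}{\ell(x)},
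\end{equation}
where $[\,\cdot\,]_+$ is the positive part, and we define
\begin{align}
S&=1+\frac{5(n+1)\delta}{5+\delta}-\frac{5\gamma_t}{4\pi}\left[\frac54(n+1)\ln\Big(5+\frac4k\Big)-k-1\right],\label{eq:S}\\
B&=\kappa\,\frac{\gamma_t}{\pi}\,\frac{25\,k^2e^{n/k}}{8\,n^3}.\label{eq:B}
\end{align}

\begin{result}\label{res:reach}
Assume Eq.~\eqref{eq:assume} and $S>0$. Set $\theta=S/(S+B)$ and $N_{\min}=\theta SN_0$. The test~\eqref{eq:T} with the weight~\eqref{eq:ramp} is valid at 95\% C.L.\ for all models with $A(-1/4)\ge1+\delta$, and
\begin{equation}\label{eq:r}
\langle T\rangle_{\rm SM}\ \ge\ rN_0,\qquad r=S-B\ln\Big(1+\frac SB\Big).
\end{equation}
\end{result}

\begin{proof}
Put $y=1-x$. The concave function $5x/(4x+1)$ lies below its tangent at $x=1$, so it is at most $1-y/5\le e^{-y/5}$. With $R\ge1$ this gives
\[
\psi\le\theta\,(1+ky)_+\,e^{-ky}\le\theta<1 .
\]

Next we bound the excess. The function $(x+1/4)w_*$ is convex, $w_*$ is non-increasing, and $x_0\le1/(1+\delta)$. Result~\ref{res:floor} therefore gives
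\[
\frac{N[w]}{\theta N_0}\ \ge\ w_*\Big(\frac1{1+\delta}\Big)=1+\frac{5(n+1)\delta}{5+\delta}.
\]
The SM term in Eq.~\eqref{eq:Nmin} is $\theta N_0(\gamma_t/\pi)\int w_*dx$, where
\[
\int_0^{1+1/k}w_*\,dx=\frac54\left[\frac54(n+1)\ln\Big(5+\frac4k\Big)-k-1\right].
\]
So Eq.~\eqref{eq:Nmin} holds with $N_{\min}=\theta SN_0$, and the test is valid.

Finally we bound the background term in Eq.~\eqref{eq:meanT}. The ratio $\varphi(\psi)/\psi^2$ is increasing, so $\varphi(\psi)\le\varphi(\theta)\psi^2/\theta^2$. Using Eq.~\eqref{eq:assume} and $(4x+1)^2\ge16x$, we obtain
\begin{align*}
\int b\,\varphi(\psi)\,dx&\le\varphi(\theta)\,\kappa N_0\frac{\gamma_t}{\pi}\int x\,w_*^2\,e^{-ny}\,dx\\
&\le\varphi(\theta)\,\kappa N_0\frac{\gamma_t}{\pi}\,\frac{25}{16}\int_{-1/k}^\infty(1+ky)^2e^{-ny}\,dy=\varphi(\theta)\,BN_0 .
\end{align*}
Hence $\langle T\rangle_{\rm SM}\ge N_0[\theta S-B\varphi(\theta)]$, which equals $rN_0$ at $\theta=S/(S+B)$.
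\end{proof}

To turn this into a mass, let $M_{\rm id}$ be the reach of an ideal search for on-shell production of a narrow gluon. This search has no background and the same efficiency $\epsilon$, so $N_0(M_{\rm id})=\ln20$. Let $M_*$ be the mass at which $rN_0=\ln20$. By Result~\ref{res:reach}, all models are expected to be excluded at $M_*$.

Evaluate $n$ and $\kappa$ at $M_*$, and suppose that the luminosity falls at least as fast as $\hat s^{-n}$ above this mass, as it does in the illustration above. For $r<1$ we then have $r=N_0(M_{\rm id})/N_0(M_*)\le(M_*/M_{\rm id})^{2n}$, that is,
\begin{equation}\label{eq:reach}
M_*\ \ge\ r^{1/(2n)}\,M_{\rm id}.
\end{equation}
Table~\ref{tab:reach} evaluates this bound for the benchmark coupling.

\begin{table}[ht]
\centering
\begin{tabular}{cc|cc|cc|cc}
 & & \multicolumn{2}{c|}{$\kappa=5$} & \multicolumn{2}{c|}{$\kappa=10$} & \multicolumn{2}{c}{$\kappa=20$}\\
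$n$ & $B/\kappa$ & $r$ & $M_*/M_{\rm id}$ & $r$ & $M_*/M_{\rm id}$ & $r$ & $M_*/M_{\rm id}$\\ \hline
4 & 0.069 & 0.51 & 0.920 & 0.37 & 0.883 & 0.23 & 0.836\\
5 & 0.055 & 0.56 & 0.944 & 0.41 & 0.916 & 0.27 & 0.880\\
6 & 0.045 & 0.60 & 0.958 & 0.45 & 0.937 & 0.31 & 0.908
\end{tabular}
\caption{Lower bounds on $r$ and on the mass reach for $g_c=4$, valid for every partner spectrum. Equation~\eqref{eq:S} gives $S>0.98$ in all three rows, and we use $S=0.98$. The values of $B/\kappa$ are rounded up and the other entries are rounded down.}
\label{tab:reach}
\end{table}

For $n=5$ and $\kappa=10$ the reach is within 9\% of the ideal one. If $M_{\rm id}=6$ TeV, the difference is about 0.5 TeV. This difference already includes the whole effect of the SM background, and it covers every width. The parton-level $t\bar t$ analysis of Ref.~\cite{Chala} loses up to 2 TeV from the partners alone. The values of $n$ and $\kappa$ are inputs here; we have not extracted them from a parton fit or a detector study.

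As in Ref.~\cite{Chala}, these numbers assume a known background. Our weight relies on the normalization at low mass, so an uncertainty there matters. Suppose that the true background is only known to exceed $b_-$. Using $b_-$ in Eq.~\eqref{eq:T} keeps the test valid. In Eq.~\eqref{eq:r} and in the choice of $\theta$, the quantity $S$ is then reduced by $N_0^{-1}\int(xw_*/\ell)(b-b_-)\,dx$. For $n=5$, $b=10\,b_t$ and $b_-=0.9\,b$, the reduction is $0.27$, which gives $r\ge0.25$ and $M_*\ge0.87M_{\rm id}$.

\section{Conclusions and outlook}\label{sec:conclusions}

Decays to top partners hide the heavy gluon from a search for a peak in the $t\bar t$ mass. They cannot hide it from an inclusive $t\bar t+X$ count for which $(x+q)w$ is convex, and these are exactly the counts whose yield never falls when channels open. A limit set with such a count on the model without partners holds for every partner spectrum and every width. The ramp~\eqref{eq:ramp} is an explicit example, and for representative inputs its parton-level reach is close to that of a background-free narrow-resonance search.

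The proofs use a single heavy octet with a universal coupling to composite states. They omit the mixing of the left-handed top, QCD corrections, and the vertex corrections and loops of $G$ itself. The last two are subleading in the number of composite flavours, but we have not estimated them for $g_c=4$. The limits also require every composite channel to be selected with some minimum efficiency.

An experimental application needs the background and the smallest mean event weight over the channels, as a function of the true invariant mass. The second quantity can be obtained from detector simulation without choosing a line shape. Result~\ref{res:floor} then gives the guaranteed yield, and Eq.~\eqref{eq:T}, evaluated with the weights assigned to the reconstructed events, gives a single limit for all spectra.

\appendix

\section{Model description}

\paragraph{Cross section.}
The colour current of the composite states couples to the gluon with strength $g_s$ and to $G$ with strength $g_*$. The light-quark current is conserved, so only the transverse parts of the propagators contribute. Since $g_qg_*=-g_s^2$, the tree-level exchange between the two currents is
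\begin{equation}
\frac{g_s^2}{\hat s}+\frac{g_qg_*}{\hat s-M_G^2}=\frac{g_s^2}{\hat s}\,\frac1{1-x}.
\end{equation}

Conservation of the composite current makes its loop contribution to the self-energy of $G$ proportional to $\hat s$. We write it as $\hat s\,\Pi(x)$. The optical theorem gives $\im\Pi=\gamma$, and $\Pi$ obeys a dispersion relation with one free constant. Thus $A=1+\Pi$ has the form~\eqref{eq:A}.

Each composite loop followed by a $G$ propagator multiplies the amplitude by $x\Pi/(1-x)$. A loop followed by a gluon propagator is a correction of order $\alpha_s$, which we drop. Summing the geometric series, we find the QCD amplitude multiplied by
\begin{equation}
\frac1{1-x}\,\frac1{1-x\Pi/(1-x)}=\frac1{1-xA(x)}=F(x).
\end{equation}
This factor is the same for all composite final states.

A massless Dirac triplet has the QCD cross section $g_s^4/(54\pi\hat s)$ and contributes $g_*^2/(24\pi)$ to $\gamma$. Both quantities are proportional to the spectral density of the colour current, so their ratio is the same for every channel. Therefore
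\begin{equation}
\hat\sigma(\hat s)=\frac{4g_q^2}{9\hat s}\,\gamma(x)\,|F(x)|^2 .
\end{equation}
Multiplying by $L(\hat s)\,d\hat s$ gives Eq.~\eqref{eq:xsec}.

\paragraph{On-shell mass.}
To prove Eq.~\eqref{eq:onshell}, we consider the contribution of each channel to $A(-1/4)-\re A(1)$. The top quark gives
\[
\frac{\gamma_t}{\pi}\ln\frac{4\Lambda^2+1}{\Lambda^2-1}>\delta,
\]
which is the second inequality. For the first, we must show that each partner with $M_\Psi\le M_G/4$ gives a non-negative contribution.

For $u>1$ the kernel $1/(u+1/4)-1/(u-1)$ is negative. Removing the cutoff thus lowers the contribution, and it is enough to treat $\Lambda=\infty$. The contribution is then $(2\gamma_t/\pi)D(\zeta)$, where
\[
\zeta=M_G^2/M_\Psi^2,\qquad D(\zeta)=I(-\zeta/4)-\re I(\zeta),
\]
and $I$ is the standard vacuum polarization function,
\begin{align}
I(\zeta)&=-6\int_0^1d\alpha\,\alpha(1-\alpha)\ln\big[1-\alpha(1-\alpha)\zeta\big],\label{eq:I1}\\
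\re I(\zeta)&=\frac53+\frac4\zeta-\Big(1+\frac2\zeta\Big)\,v\ln\left|\frac{1+v}{1-v}\right|,\qquad v=\sqrt{1-4/\zeta}.\label{eq:I2}
\end{align}
The second form holds for $\zeta<0$ and for $\zeta>4$.

For $\zeta>4$, Eqs.~\eqref{eq:I1} and~\eqref{eq:I2} give, respectively,
\[
\zeta\frac{d}{d\zeta}I(-\zeta/4)>-1,\qquad
-\zeta\frac{d}{d\zeta}\re I(\zeta)=1+\frac6\zeta+\frac{12}{\zeta^2v}\ln\frac{1+v}{1-v}>1 .
\]
Hence $D$ is increasing. At $\zeta=16$,
\[
I(-4)=\frac23-\frac{\ln(3+2\sqrt2)}{\sqrt2}\simeq-0.58,\qquad
\re I(16)=\frac{23}{12}-\frac{9\sqrt3}{8}\ln(2+\sqrt3)\simeq-0.65 .
\]
So $D(\zeta)>0$ for all $\zeta\ge16$, as required.

\end{document}
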